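# A short proof that the Dialectica and Diller–Nahm constructions model type theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Moss and von Glehn proved that the Dialectica (polynomial) and Diller–Nahm constructions turn models of intensional Martin-Löf type theory into new models. We give one short, complete proof of both theorems under the original hypotheses. Every display map is a pullback of a map into a constant object. This reduces identity types to those of the base, and reduces all dependent products to one exponential $R^{R^X}$. That exponential is $R+X$ in the Dialectica model and $R\times MX$ in the Diller–Nahm model.

## 1. Introduction

Call a well-rooted display map category with Σ-, Π- and identity types a *model*. All definitions are recalled in §2.

**Theorem** (Moss–von Glehn [10, Theorems 6.3 and 8.2]). *Let $(\mathbb B,\mathcal D)$ be a model with finite sum types.*

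**(A)** *If $(\mathbb B,\mathcal D)$ is strongly extensive, then $\mathsf{Poly}$ is a strongly extensive model. If moreover $(\mathbb B,\mathcal D)$ has a universe closed under Σ-, Π-, identity and finite sum types, then so does $\mathsf{Poly}$.*

**(B)** *For every additive fibred monad $M$ on $\mathcal D$, the category $\mathsf{Dill}$ is a model. If $(\mathbb B,\mathcal D)$ has a universe closed under Σ-, Π-, identity and finite sum types, then $\mathsf{Dill}$ has a universe closed under Σ-, Π- and identity types.*

### Earlier proofs

The polynomial model is due to von Glehn [11]. The proof in [10] develops gluing for fibred display map categories, a left map condition, quasifibred products, quasifibred universes, three notions of extensivity, and a classifier of partial maps. Several steps are completed in the theses [9, 11].

The most direct account I know is that of Cavallo and Höfer [3, §3], which follows Kovács's Agda formalization [7]. It presents $\mathsf{Poly}$ over a split model by explicit formulas for each type former. It refers to [11] for the corresponding constructions and leaves some verifications to the reader. The formalization postulates function extensionality and uniqueness of identity proofs.

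For simple types, Altenkirch, Levy and Staton [1] proved that containers are cartesian closed. Lucatelli Nunes and Vákár [8] unified the extensive and biproduct cases of such closure results through Σ-tractable coproducts.

### What is new

The models and their type formers are the known ones. The contribution is the proof, which treats an arbitrary fibred monad, and both large and small types, at once.

1. Display maps are described as pullbacks of maps into constant objects (§3). This replaces the gluing theory.
2. A map is left exactly when it has a retraction and its shape is left (§4). Factorization and stability then take a few lines each.
3. Π-types exist **if and only if** the exponentials $R^{R^X}$ are polynomial (§5). The reduction consists of two isomorphisms of presheaves. There is no partial map classifier or abstraction and application operation to construct, and there are no β-, η- or substitution equations to check.
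4. Strong extensivity, whose verification is omitted in [10], follows from one equivalence $\mathbb P/2\simeq\mathbb P\times\mathbb P$ (§6).

Several ideas are borrowed. Exponentiating first by a representable, and the formula $R^{R^X}\cong R+X$ over sets, come from [1]. The criterion in item 3 is a one-position relative of Σ-tractability [8]. Item 2 recasts the fibrewise description of left maps in [10], and the factorization is a mapping path object as in [5]. The universe is that of [10], and testing extensivity over $1+1$ comes from [2].

No lemma of [9, 10, 11] is used. The only outside results needed are elementary facts about extensive categories and presheaves, stated in §2 and §5.

## 2. Definitions

### The base

We use the definitions of [10]. A *display map category* is a category $\mathbb B$ with a class $\mathcal D$ of maps, containing the identities, whose pullbacks along arbitrary maps exist and all lie in $\mathcal D$. Write $\mathcal D/I$ for the full subcategory of $\mathbb B/I$ on the display maps. Such a category

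- is *well-rooted* if it has a terminal object and every $I\to1$ is in $\mathcal D$;
- has *Σ-types* if $\mathcal D$ is closed under composition;
- has *Π-types* if, for display maps $K\to J$ and $h:J\to I$, the functor $L\mapsto\operatorname{Hom}_J(L\times_IJ,K)$ on $\mathbb B/I$ is represented by a display map $\Pi_hK\to I$;
- has *finite sum types* if each $\mathcal D/I$ has finite coproducts, preserved by pullback;
- has *identity types* if every morphism of each $\mathcal D/I$ factors there as a left map followed by a display map, and the pullback functors $\mathcal D/I\to\mathcal D/J$ preserve left maps.

Here *left* means having the left lifting property against display maps. Given Σ-types, it does not matter whether this is tested in $\mathcal D/I$ or in $\mathbb B$. A filler in $\mathbb B$ of a square over $I$ is automatically over $I$. Conversely, a lifting problem in $\mathbb B$ becomes one in $\mathcal D/I$ after pulling the display map back along the bottom edge.

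A *universe* is a display map $u:\widetilde U\to U$ whose pullbacks, the *small* maps, form a class $\mathcal D_u$ of display maps. It is *closed* under Σ, Π or finite sums if that operation takes small maps to small maps. It is closed under identity types if every morphism of $\mathcal D_u/I$ factors as a left map followed by a small map.

A category with finite coproducts is *extensive* if the functors $+:\mathbb C/A\times\mathbb C/B\to\mathbb C/(A+B)$ are equivalences. In that case the inverse is pullback along the inclusions, finite coproducts are stable under pullback, and every map into $0$ is invertible [2, §2].

A display map category with finite sum types is *strongly extensive* if each $\mathcal D/I$ is extensive and restriction $\mathcal D/(A+_IB)\to\mathcal D/A\times\mathcal D/B$ is an equivalence for all $A,B\in\mathcal D/I$.

**Standing assumptions.** $(\mathbb B,\mathcal D)$ is a model with finite sum types. The class $\mathcal S$ is either $\mathcal D$, or $\mathcal D_u$ for a universe closed under Σ-, Π-, identity and finite sum types.

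Finite sums in $\mathcal D/I$ are coproducts in $\mathbb B\cong\mathcal D/1$, because the domain functor is left adjoint to $I\times-$.

**Lemma 1.** *If $(\mathbb B,\mathcal D)$ is strongly extensive, then $\mathcal S$ contains all coproduct inclusions.*

*Proof.* Put $2=1+1$. There is a map $Z\to2$ in $\mathcal S$ with fibres $1$ and $0$. For $\mathcal D$, use $\mathcal D/2\simeq\mathcal D/1\times\mathcal D/1$. For $\mathcal D_u$, pull $u$ back along the copairing of codes for $1$ and $0$. By extensivity this map is isomorphic to $\mathrm{inl}:1\to2$, and every coproduct inclusion is a pullback of it. ∎

### The construction

Let $M$ be a fibred monad on $\mathcal D$, that is, a monad on each $\mathcal D/I$ commuting coherently with pullback. Write $\mathrm{Kl}(I)$ for its Kleisli category over $I$. An arrow $A\rightsquigarrow B$ of $\mathrm{Kl}(I)$ is a map $A\to MB$ over $I$. The finite sums of $\mathcal D/I$ are also coproducts in $\mathrm{Kl}(I)$. We suppress canonical isomorphisms, and write $A$ for $h^*A$ when $h$ is clear.

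The category $\mathbb P$ has objects $\Gamma=(I,A)$ with $A\in\mathcal D/I$. We call $|\Gamma|=I$ the *shape* of $\Gamma$. A morphism $(h,\varphi):(J,B)\to(I,A)$ consists of its shape $h:J\to I$ and an arrow $\varphi:h^*A\rightsquigarrow B$. Composition is
$$(h,\varphi)(k,\psi)=(hk,\ \psi\circ k^*\varphi).$$

For $\Gamma=(I,A)$ and maps $h:J\to I$ and $X\to J$ in $\mathcal S$, put
$$\Gamma.(J,X)=(J,\ A+X).$$
Let $\mathcal G_{\mathcal S}$ consist of the maps isomorphic, over their codomain, to a projection $(h,\mathrm{inl}):\Gamma.(J,X)\to\Gamma$. The display maps of $\mathbb P$ are $\mathcal G=\mathcal G_{\mathcal D}$.

The model $\mathsf{Poly}$ is $(\mathbb P,\mathcal G)$ for the identity monad, and $\mathsf{Dill}$ is $(\mathbb P,\mathcal G)$ for an additive monad. *Additive* [4] means that in each fibre $M0\cong1$ and the canonical map $M(A+B)\to MA\times MB$ is invertible. In Kleisli terms, $0$ is a zero object, and $[1,0]$ and $[0,1]$ exhibit $A+B$ as a product.

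## 3. Display maps, Σ-types and the universe

Identify $I\in\mathbb B$ with the *constant* object $(I,0)$. Since $0$ is initial in every Kleisli category,
$$\mathbb P(\Gamma,I)=\mathbb B(|\Gamma|,I).\tag{1}$$
Thus $\mathbb B$ is a full subcategory of $\mathbb P$, the object $1$ is terminal, and there is a canonical map $\Gamma\to|\Gamma|$.

An *$\mathcal S$-polynomial over $I$* is a map $(J,X)\to I$ with both $J\to I$ and $X\to J$ in $\mathcal S$.

**Lemma 2.** *For a polynomial $(J,X)\to I$ and any map $(L,C)\to I$,*
$$(L,C)\times_I(J,X)=(L\times_IJ,\ C+X).\tag{2}$$
*Hence $\mathcal G_{\mathcal S}$ is exactly the class of pullbacks of $\mathcal S$-polynomials, and $|-|$ preserves pullbacks of display maps.*

*Proof.* A map from $(W,Z)$ to the right side consists of maps $W\to L$ and $W\to J$ agreeing over $I$, together with arrows $C\rightsquigarrow Z$ and $X\rightsquigarrow Z$. By (1), this is a pair of maps to $(L,C)$ and $(J,X)$ agreeing over $I$. This proves (2).

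Formula (2) shows that pullbacks of $\mathcal S$-polynomials lie in $\mathcal G_{\mathcal S}$. It also gives $\Gamma.(J,X)=\Gamma\times_{|\Gamma|}(J,X)$, which is the converse. The pullback of this object along $\Gamma'\to\Gamma$ is $\Gamma'\times_{|\Gamma|}(J,X)$, whose shape is $|\Gamma'|\times_{|\Gamma|}J$. ∎

So $\mathcal G_{\mathcal S}$ is stable under pullback. It contains the identities, since $\Gamma.(|\Gamma|,0)=\Gamma$. It is closed under composition, since
$$\Gamma.(J,X).(K,Y)\cong\Gamma.(K,X+Y).$$
Every $(J,X)\to1$ is a $\mathcal D$-polynomial. Therefore **$(\mathbb P,\mathcal G)$ is a well-rooted display map category with Σ-types.**

**Lemma 3.** *If $\mathcal S=\mathcal D_u$, then $\mathcal G_{\mathcal S}$ is the class of small maps of a universe $w$ in $\mathbb P$.*

*Proof.* Form $V=\Pi_u(\widetilde U\times U)$ in $\mathbb B$. A map $I\to V$ is a map $a:I\to U$ together with a map $a^*\widetilde U\to U$. So the identity of $V$ yields small maps $X\to J\to V$ of which every composable pair of small maps is a pullback.

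Let $w$ be the $\mathcal S$-polynomial $(J,X)\to V$. By (2), every $\mathcal S$-polynomial is a pullback of $w$. Now apply Lemma 2. ∎

## 4. Identity types

**Lemma 4.** *A map $m$ of $\mathbb P$ is left if and only if $|m|$ is left and $m$ has a retraction.*

*Proof.* Write $m=(h,\varphi):(J,B)\to(L,C)$. If $m$ is left, lifting against $(J,B)\to1$ gives a retraction. Lifting against display maps between constants shows, by (1), that $h$ is left.

Conversely, suppose $h$ is left and $(r,\rho)$ is a retraction of $m$. Then $\sigma=h^*\rho:B\rightsquigarrow h^*C$ satisfies $\varphi\sigma=1$. By Lemma 2 it suffices to lift $m$ against a polynomial $(K,Y)\to I$. Take such a lifting problem, with top edge $(e,\alpha):(J,B)\to(K,Y)$. Choose a filler $k:L\to K$ for the square of shapes, so that $kh=e$.

The arrow $\sigma\alpha:h^*k^*Y\rightsquigarrow h^*C$ amounts to a map over $L$ from $J$ to the exponential $(MC)^{k^*Y}$. This exponential is a display map over $L$, because the base has Π-types. Since $h$ is left, the map extends along $h$ to a section. That section is an arrow $\beta:k^*Y\rightsquigarrow C$ with $h^*\beta=\sigma\alpha$. Hence
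$$(k,\beta)(h,\varphi)=(kh,\ \varphi\sigma\alpha)=(e,\alpha).$$
The lower triangle commutes by (1), so $(k,\beta)$ is a filler. ∎

**Proposition 5.** *$(\mathbb P,\mathcal G)$ has identity types. Moreover, every morphism of $\mathcal G_{\mathcal S}/\Gamma$ factors as a left map followed by a map in $\mathcal G_{\mathcal S}$.*

*Proof.* Let $f:E\to F$ be a morphism of $\mathcal G_{\mathcal S}/\Gamma$. Factor the shape of $(1,f):E\to E\times_\Gamma F$ in $\mathcal S/|\Gamma|$ as
$$|E|\xrightarrow{\,n\,}N\xrightarrow{\,q\,}|E\times_\Gamma F|,$$
with $n$ left and $q\in\mathcal S$. Let $H\to E\times_\Gamma F$ be the pullback of $q$ along the canonical map.

The maps $(1,f)$ and $n$ induce $m:E\to H$ with $|m|=n$. The projection $H\to E$ is a retraction of $m$, so $m$ is left by Lemma 4. The projection $H\to F$ is a composite of two maps in $\mathcal G_{\mathcal S}$, and its composite with $m$ is $f$.

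For stability, let $m:E\to F$ be any left map in $\mathcal G/\Gamma$ and let $g:\Gamma'\to\Gamma$. Lifting $m$ against $E\to\Gamma$ gives a retraction over $\Gamma$, so $g^*m$ has a retraction. By Lemma 2 its shape is $|g|^*|m|$, which is left by stability in the base. So $g^*m$ is left by Lemma 4. ∎

## 5. Dependent products

Embed $\mathbb P$ in its category of presheaves $\widehat{\mathbb P}$, taking values in a sufficiently large category of sets. There every pullback functor has a left adjoint Σ and a right adjoint Π. We use the standard laws of a locally cartesian closed category, in the usual notation of families [6, §1]:

- Σ and Π commute with pullback and respect composition. In particular, two independent Π's can be interchanged.
- The distributive law holds:
$$\prod_{a:A}\ \sum_{b:B(a)}C(b)\ \cong\sum_{f:\prod_aB(a)}\ \prod_{a:A}C(fa).$$

The dependent product in $\widehat{\mathbb P}$ of two display maps is precisely the presheaf that the definition of Π-types asks us to represent. So we only have to show that it is isomorphic to a display map.

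In this section, *polynomial* means isomorphic to an $\mathcal S$-polynomial. By (2), polynomials are stable under pullback along maps of $\mathbb B$. Put
$$R=(1,1),$$
and write $R$ also for $I\times R$ when working over $I$.

**Lemma 6.**

(a) *The inclusion $\mathbb B\to\widehat{\mathbb P}$ preserves dependent products of display maps.*

(b) *For $X\in\mathcal D/I$, we have $(I,X)\cong R^X$ over $I$.*

(c) *For $X,K\in\mathcal D/I$, the constant-function map $K\to K^{R^X}$ over $I$ is invertible.*

*Proof.* We test against an arbitrary $\Gamma=(L,C)$ over $I$.

(a) For display maps $K\to J$ and $h:J\to I$, equations (1) and (2) give
$$\operatorname{Hom}_J(\Gamma\times_IJ,K)=\operatorname{Hom}_J(L\times_IJ,K)=\operatorname{Hom}_I(\Gamma,\Pi_hK).$$

(b) By (2), a map $\Gamma\times_IX\to R$ is a section of $MC$ over $L\times_IX$. This is an arrow $X\rightsquigarrow C$ in $\mathrm{Kl}(L)$, that is, a map $\Gamma\to(I,X)$ over $I$. The bijection is natural because it is induced by a fixed morphism $(I,X)\times_IX\to R$, the one given by the diagonal of $X$.

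(c) By (b) and (2), the projection $\Gamma\times_IR^X\to\Gamma$ is invertible on shapes. By (1), composing with it is a bijection on maps to $K$ over $I$. ∎

By (b), the polynomials over $I$ are the families
$$\sum_{j:J(i)}R^{X(j)}\qquad(i:I),$$
with $J\to I$ and $X\to J$ in $\mathcal S$.

**Lemma 7.** *For $h:J\to I$ in $\mathcal S$, both $\Sigma_h$ and $\Pi_h$ preserve polynomials.*

*Proof.* For $\Sigma_h$, this is closure of $\mathcal S$ under composition. For $\Pi_h$, distributivity gives
$$\prod_{j:J(i)}\ \sum_{k:K(j)}R^{Y(k)}\ \cong\sum_{f:\prod_jK(j)}R^{\sum_jY(fj)}.$$
By Lemma 6(a), the index of the sum is $\Pi_hK\to I$, which is in $\mathcal S$. The exponent is the composite $\mathrm{ev}^*Y\to\Pi_hK\times_IJ\to\Pi_hK$, which is also in $\mathcal S$. ∎

**Proposition 8.** *Dependent products of $\mathcal G_{\mathcal S}$-maps along $\mathcal G_{\mathcal S}$-maps exist in $\mathbb P$ and lie in $\mathcal G_{\mathcal S}$ if and only if*
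$$R^{R^X}\text{ is a polynomial over }I\text{, for all }I\text{ and all }X\in\mathcal S/I.\tag{$*$}$$

*Proof.* The object $R^{R^X}$ is the product of $(I,X)\times R\to(I,X)$ along $(I,X)\to I$. Both maps are in $\mathcal G_{\mathcal S}$, and a $\mathcal G_{\mathcal S}$-map into a constant is a polynomial. So $(*)$ is necessary.

Now assume $(*)$. By (2), a composable pair $\Gamma.(J,X).(K,Y)\to\Gamma.(J,X)\to\Gamma$ is the pullback, along $\Gamma\to I=|\Gamma|$, of
$$(J,X)\times_J(K,Y)\longrightarrow(J,X)\longrightarrow I.$$
Since Π commutes with pullback, it suffices to show that the product for this last pair is a polynomial. That product is
$$
\begin{aligned}
\prod_{j:J(i)}\ \prod_{v:R^{X(j)}}\ \sum_{k:K(j)}R^{Y(k)}
&\ \cong\ \prod_{j:J(i)}\ \sum_{k:K(j)}\ \prod_{v:R^{X(j)}}R^{Y(k)}\\
&\ \cong\ \prod_{j:J(i)}\ \sum_{k:K(j)}\ \prod_{y:Y(k)}R^{R^{X(j)}}.
\end{aligned}
$$
The first step is distributivity followed by Lemma 6(c), which identifies the functions $R^{X(j)}\to K(j)$ with the elements of $K(j)$. The second step interchanges the products over $v$ and $y$. The last expression is a polynomial by $(*)$ and three applications of Lemma 7. ∎

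**Lemma 9.** *Let $X\in\mathcal S/I$.*

(a) *If $M$ is the identity and the base is strongly extensive, then $R^{R^X}\cong(I+X,\ \mathrm{inl}:I\to I+X)$ over $I$. Hence $(*)$ holds.*

(b) *If $M$ is additive, then $R^{R^X}\cong(MX,1)$ over $I$. Hence $(*)$ holds if and only if $M$ preserves $\mathcal S$. In particular it holds for $\mathcal S=\mathcal D$.*

These are the objects $R+X$ and $R\times MX$ of the abstract.

*Proof.* By (2) and Lemma 6(b), a map $(L,C)\to R^{R^X}$ over $I$ is a map $(L,C+X)\to R$. This is an arrow
$$t:1\rightsquigarrow C+X\quad\text{in }\mathrm{Kl}(L).$$
Precomposition with $(k,\psi)$ sends $t$ to $(\psi+X)\circ k^*t$.

(a) Work in the extensive category $\mathcal D/L$. Composing $t$ with $C+X\to1+X$ gives a map $s:1\to1+X$. Any such $s$ decomposes as $s_0+s_1:L_0+L_1\to1+X$, where $L_0=s^*\mathrm{inl}$. By extensivity, its lifts to $C+X$ are the maps $t=\varphi+s_1$, one for each $\varphi:L_0\to C$.

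The pairs $(s,\varphi)$ are exactly the morphisms $(L,C)\to(I+X,\mathrm{inl})$ over $I$. The bijection is natural, since it commutes with pullback and $(\psi+X)(\varphi+s_1)=\psi\varphi+s_1$. Finally, $I+X\to I$ is in $\mathcal S$ by closure under sums, and $\mathrm{inl}\in\mathcal S$ by Lemma 1.

(b) Since $C+X$ is a product in $\mathrm{Kl}(L)$, the arrow $t$ corresponds to the pair $[0,1]t:1\rightsquigarrow X$ and $[1,0]t:1\rightsquigarrow C$. The first is a map $L\to MX$ over $I$, so the pair is a morphism $(L,C)\to(MX,1)$ over $I$. The bijection is natural, since it commutes with pullback and
$$[0,1](\psi+X)=[0,1],\qquad[1,0](\psi+X)=\psi[1,0].$$
The map $(MX,1)\to I$ is a polynomial exactly when its shape $MX\to I$ is in $\mathcal S$. ∎

## 6. Finite sums

**Proposition 10.** *If $(\mathbb B,\mathcal D)$ is strongly extensive, then so is $(\mathbb P,\mathcal G)$, and $\mathcal G_{\mathcal S}$ is closed under finite sums.*

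*Proof.* **$\mathbb P$ is extensive.** A map $\Gamma=(I,A)\to2$ splits $I$ as $I_0+I_1$. By Lemma 1 and (2), its fibres over the two points are $\Gamma_\epsilon=(I_\epsilon,A|_{I_\epsilon})$. The functor
$$\mathbb P/2\to\mathbb P\times\mathbb P,\qquad\Gamma\mapsto(\Gamma_0,\Gamma_1),\tag{3}$$
is an equivalence. On shapes it is the equivalence $\mathbb B/2\simeq\mathbb B\times\mathbb B$. On second components it is restriction $\mathrm{Kl}(I_0+I_1)\to\mathrm{Kl}(I_0)\times\mathrm{Kl}(I_1)$. This is an equivalence because the same holds for $\mathcal D/-$ and $M$ commutes with restriction.

The functor (3) sends $\Theta\times2$ to $(\Theta,\Theta)$. Therefore
$$\mathbb P(\Gamma,\Theta)=\operatorname{Hom}_2(\Gamma,\Theta\times2)\cong\mathbb P(\Gamma_0,\Theta)\times\mathbb P(\Gamma_1,\Theta).$$
So every object over $2$ is the coproduct of its fibres, and by (3) all binary coproducts exist and arise this way. The constant $0$ is initial, since every object of $\mathcal D/0$ is initial. Slicing (3) gives, for all $E$ and $F$, an equivalence
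$$\mathbb P/(E+F)\simeq\mathbb P/E\times\mathbb P/F\tag{4}$$
with inverse $+$. Thus $\mathbb P$ is extensive.

**Closure properties of $\mathcal G_{\mathcal S}$.** The class contains $0=\Gamma.(0,0)\to\Gamma$. It contains the coproduct inclusions, since they are pullbacks of the points of $2$.

It is also closed under copairing. Given $\Gamma.(J_0,X_0)$ and $\Gamma.(J_1,X_1)$, put $J=J_0+J_1$ and $X=X_0+X_1$. The map $J\to|\Gamma|$ is in $\mathcal S$. So is $X\to J$, by Lemma 1, since it is the copairing of the maps $X_\epsilon\to J_\epsilon\to J$. The fibres of $\Gamma.(J,X)\to2$ are the two given objects, so $\Gamma.(J,X)$ is their coproduct over $\Gamma$.

It follows that the class is closed under $f+g=[\mathrm{inl}\circ f,\ \mathrm{inr}\circ g]$.

**The three requirements.**

- Each $\mathcal G_{\mathcal S}/\Gamma$ is closed under finite coproducts in $\mathbb P/\Gamma$. These are stable under pullback because $\mathbb P$ is extensive.
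- The equivalence (4) restricts to $\mathcal G/(E+F)\simeq\mathcal G/E\times\mathcal G/F$, because $\mathcal G$ is closed under pullback and under $+$.
- A map $\Theta_0+\Theta_1\to\Gamma$ is in $\mathcal G$ if and only if both its restrictions are. So for $E,F\in\mathcal G/\Gamma$, the equivalence (4) also restricts to the corresponding slices of $\mathcal G/\Gamma$. Hence $\mathcal G/\Gamma$ is extensive. ∎

## 7. Proof of the theorem

Take $\mathcal S=\mathcal D$. By §3 and Proposition 5, $(\mathbb P,\mathcal G)$ is well-rooted and has Σ- and identity types. In both (A) and (B) it has Π-types by Proposition 8 and Lemma 9. In (A) it is strongly extensive by Proposition 10.

Now take $\mathcal S=\mathcal D_u$. The same results show that the universe $w$ of Lemma 3 is closed under Σ- and identity types. In (A) they show that it is also closed under Π-types and finite sums, which completes (A). In (B) they show that it is closed under Π-types whenever $M$ preserves small maps.

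As stated in [10], (B) does not require $M$ to preserve small maps. Without that assumption, take $u$ itself, regarded as a map of constants. Its pullbacks are the projections $\Gamma.(J,0)\to\Gamma$ with $J\to|\Gamma|$ small. They include the identities and are closed under composition by §3. They are closed under Π by Lemma 6(a), since Π commutes with pullback. They are closed under identity types because the map $H\to F$ in Proposition 5 is a composite of pullbacks of $q$ and of $E\to\Gamma$. This completes (B). ∎

**Remark.** This last case distinction is necessary. By Proposition 8 and Lemma 9(b), the universe $w$ of $\mathsf{Dill}$ is closed under Π *only if* $M$ preserves small maps. For example, take sets, the universe of finite sets, and the finite multiset monad. Then $R$ is $w$-small, but $R^R=(\mathbb N,1)$ is not.

## References

1. T. Altenkirch, P. B. Levy and S. Staton. Higher-order containers. *CiE 2010*, LNCS 6158, 11–20.
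2. A. Carboni, S. Lack and R. F. C. Walters. Introduction to extensive and distributive categories. *J. Pure Appl. Algebra* 84 (1993), 145–158.
3. E. Cavallo and J. Höfer. Univalence without function extensionality. *MFPS 2026*. arXiv:2605.00812.
4. D. Coumans and B. Jacobs. Scalars, monads, and categories. In *Quantum Physics and Linguistics*, Oxford University Press, 2013.
5. N. Gambino and R. Garner. The identity type weak factorisation system. *Theoret. Comput. Sci.* 409 (2008), 94–109.
6. N. Gambino and J. Kock. Polynomial functors and polynomial monads. *Math. Proc. Cambridge Philos. Soc.* 154 (2013), 153–192.
7. A. Kovács. Agda formalization of the polynomial model, 2020. Described in [3, §3].
8. F. Lucatelli Nunes and M. Vákár. Monoidal closure of Grothendieck constructions via Σ-tractable monoidal structures and Dialectica formulas. *Theory Appl. Categ.* 44 (2025), 1153–1217. arXiv:2405.07724.
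9. S. K. Moss. *The Dialectica Models of Type Theory*. PhD thesis, University of Cambridge, 2018.
10. S. K. Moss and T. von Glehn. Dialectica models of type theory. *LICS 2018*, 739–748. arXiv:2105.00283.
11. T. von Glehn. *Polynomials and Models of Type Theory*. PhD thesis, University of Cambridge, 2015.
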